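\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\RC}[3]{\operatorname{RC}^{#3}_{#1,#2}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\title{Rankin--Cohen brackets, Racah coefficients\\ and Newton interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the identities of Labriet and Poulain d'Andecy which relate the two ways of iterating Rankin--Cohen brackets through Racah polynomials. Both sides are determined by their values when the third function is constant, and in that case the identities reduce to Newton's interpolation formula. No representation theory, orthogonality relation or ${}_4F_3$ transformation is needed. The same method gives the associativity of the Eholzer product in a few lines.
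\end{abstract}

\section{Introduction}

The Rankin--Cohen brackets (RC brackets below) are bidifferential operators which build new modular forms from two given ones \cite{Cohen75,Rankin56}. Their definition makes sense for any two holomorphic functions $f,g$, any weights $\la_1,\la_2\in\C$ and any integer $n\geq0$:
\begin{equation}\label{def:RC}
\RC{\la_1}{\la_2}{n}(f,g)=\sum_{s=0}^n(-1)^s\binom{\la_1+n-1}{n-s}\binom{\la_2+n-1}{s}f^{(s)}g^{(n-s)}\ .
\end{equation}
We abbreviate $\RC{\la_i}{\la_j}{n}(f_i,f_j)$ to $[f_i,f_j]_n$. Thus $f_i$ carries the weight $\la_i$, and inside a further bracket $[f_i,f_j]_n$ carries the weight $\la_i+\la_j+2n$.

The study of the algebraic relations between these operators goes back to D.~Zagier \cite{Zagier94}. Q.~Labriet and L.~Poulain d'Andecy \cite{LP23a} showed that all such relations follow from the symmetry $[f,g]_n=(-1)^n[g,f]_n$ and from the theorem below. Our purpose is to give a simple proof of this theorem. We write $(x)_m=x(x+1)\cdots(x+m-1)$.

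\begin{theo}\label{thm:main}
Let $0\leq k\leq n$ be integers and let $\la_1,\la_2,\la_3>0$. More generally, let $\la_1,\la_2,\la_3\in\C$ satisfy
\begin{equation}\label{eq:cond}
\la_2,\quad \la_3,\quad \la_2+\la_3,\quad \la_1+\la_2+\la_3\ \notin\ \Z_{\leq0}\ .
\end{equation}
Then, for all holomorphic functions $f_1,f_2,f_3$,
\begin{equation}\label{eq:main}
[[f_1,f_2]_k,f_3]_{n-k}=\sum_{p=0}^nU^{\la_1,\la_2;k}_{\la_3;n,p}\,[f_1,[f_2,f_3]_p]_{n-p}\ ,
\end{equation}
with
\begin{equation}\label{eq:U}
U^{\la_1,\la_2;k}_{\la_3;n,p}=\binom{n}{k}\frac{(\la_2)_k(\la_3)_{n-k}(\la_1+\la_2+\la_3+n-1)_p}{(\la_3)_p(\la_2+\la_3+p-1)_p(\la_2+\la_3+2p)_{n-p}}\,R_{p,k}\ ,
\end{equation}
where the values of the Racah polynomials are the terminating ${}_4F_3$ sums
\begin{equation}\label{eq:R}
R_{p,k}=\sum_{j=0}^{n}\frac{(-p)_j\,(p+\la_2+\la_3-1)_j\,(-k)_j\,(k+\la_1+\la_2-1)_j}{j!\,(\la_2)_j\,(\la_1+\la_2+\la_3+n-1)_j\,(-n)_j}\ .
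\end{equation}
\end{theo}

In \cite{LP23a}, the theorem is deduced from a convolution identity for Jacobi polynomials, which is equivalent to it. That identity is due to C.~F.~Dunkl \cite{Dunkl84}, who obtained it as a limit of a formula for Hahn polynomials. It was later derived from the Racah coefficients of $\mathfrak{su}(1,1)$ in \cite{VdJ97,KVJ98}, and from representations of the Racah algebra in \cite{LP23b}.

The most elementary proof known to us, and the closest to ours, is that of P.~Iliev and Y.~Xu \cite[Section 4]{IX17}. There, an expansion of the form \eqref{eq:main} exists because the two families are bases of the same space of orthogonal polynomials on a triangle. To find the coefficients, the authors restrict to a line and multiply two ${}_2F_1$ series. They then bring the resulting ${}_4F_3$ to the form \eqref{eq:R} by iterating Whipple's transformation.

\vskip .2cm
We keep from \cite{IX17} the idea of restricting and comparing coefficients, but we choose another restriction, namely $f_3=1$. In Section \ref{sec:symbols}, a direct calculation with a second order differential operator shows that this case suffices. In Section \ref{sec:proof}, we see that in this case \eqref{eq:main} only says that the coefficients of a Newton series are its divided differences, the Newton series being \eqref{eq:R} exactly as written. Besides the Leibniz rule, the whole proof uses only the binomial theorem and Lagrange interpolation. Section \ref{sec:Eholzer}, which is not needed for Theorem \ref{thm:main}, applies the method to the Eholzer product.

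\section{Symbols of the RC brackets}\label{sec:symbols}

We say that the polynomial $\sum c_{ijl}\,x^iy^jz^l$ is the \emph{symbol} of the operator $(f_1,f_2,f_3)\mapsto\sum c_{ijl}\,f_1^{(i)}f_2^{(j)}f_3^{(l)}$, and similarly with two variables. In this section we write down the symbols of the brackets in \eqref{eq:main} and show that they are determined by their restrictions to $z=0$.

\subsection{The symbol of one bracket}

Let $[u^k]$ denote the coefficient of $u^k$ in a formal power series. For $a,b\in\C$, the symbol of $\RC{a}{b}{k}$ is the homogeneous Jacobi polynomial
\begin{equation}\label{eq:J}
\begin{split}
J_k^{a,b}(x,y)&=\sum_{s=0}^k(-1)^s\binom{a+k-1}{k-s}\binom{b+k-1}{s}x^sy^{k-s}\\
&=[u^k]\,(1+uy)^{a+k-1}(1-ux)^{b+k-1}\ .
\end{split}
\end{equation}
In particular,
\begin{equation}\label{eq:Jaxes}
J_k^{a,b}(x,0)=\frac{(b)_k}{k!}(-x)^k\qquad\text{and}\qquad J_k^{a,b}(0,y)=\frac{(a)_k}{k!}\,y^k\ .
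\end{equation}
We also need the following classical expansion.

\begin{lemm}\label{lem:expansion}
For all $a,b\in\C$,
\[
J_k^{a,b}(x,y)=\sum_{j=0}^k\frac{(b+j)_{k-j}\,(a+b+k-1)_j}{(k-j)!\,j!}\;y^j(-x-y)^{k-j}\ .
\]
\end{lemm}
\begin{proof}
Write $1-ux=(1+uy)+u(-x-y)$ in \eqref{eq:J}. The binomial theorem gives
\[
J_k^{a,b}(x,y)=\sum_{j=0}^k\binom{b+k-1}{k-j}(-x-y)^{k-j}\;[u^j]\,(1+uy)^{a+b+k+j-2}\ ,
\]
which is the stated sum.
\end{proof}

\subsection{The symbols of two iterated brackets}

By the Leibniz rule, differentiating the output of a bidifferential operator multiplies its symbol by the sum of its two variables. Hence, for fixed $n$, the symbols of $[[f_1,f_2]_k,f_3]_{n-k}$ and $[f_1,[f_2,f_3]_p]_{n-p}$ are respectively
\begin{align}
A_k(x,y,z)&=J_k^{\la_1,\la_2}(x,y)\,J_{n-k}^{\la_1+\la_2+2k,\,\la_3}(x+y,z)\ ,\label{eq:A}\\
B_p(x,y,z)&=J_p^{\la_2,\la_3}(y,z)\,J_{n-p}^{\la_1,\,\la_2+\la_3+2p}(x,y+z)\ .\label{eq:B}
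\end{align}
We set
\[
D_x^a=x\partial_x^2+a\partial_x\qquad\text{and}\qquad L=D_x^{\la_1}+D_y^{\la_2}+D_z^{\la_3}\ ,
\]
and we note that $D_x^a\,x^s=s(a+s-1)x^{s-1}$.

\begin{lemm}\label{lem:kernel}
We have $LA_k=LB_p=0$ for $0\leq k,p\leq n$.
\end{lemm}
\begin{proof}
We first check that
\begin{equation}\label{eq:DJ}
(D_x^a+D_y^b)\,J_k^{a,b}(x,y)=0\ .
\end{equation}
If $c_s$ is the coefficient of $x^sy^{k-s}$ in $J_k^{a,b}$, then the coefficient of $x^sy^{k-1-s}$ in the left hand side is $(s+1)(a+s)c_{s+1}+(k-s)(b+k-s-1)c_s$. It vanishes because
\[
(s+1)\tbinom{b+k-1}{s+1}=(b+k-s-1)\tbinom{b+k-1}{s}\quad\text{and}\quad(a+s)\tbinom{a+k-1}{k-s-1}=(k-s)\tbinom{a+k-1}{k-s}\ .
\]
Now write $A_k=Q(x,y)\,G(w,z)$ as in \eqref{eq:A}, with $w=x+y$. The Leibniz rule gives
\[
LA_k=G\,(D_x^{\la_1}+D_y^{\la_2})Q+2\,(x\partial_xQ+y\partial_yQ)\,\partial_wG+Q\,(D_w^{\la_1+\la_2}+D_z^{\la_3})G\ .
\]
The first term is zero by \eqref{eq:DJ}. Since $x\partial_xQ+y\partial_yQ=kQ$, the other two add up to $Q\,(D_w^{\la_1+\la_2+2k}+D_z^{\la_3})G$, which is again zero by \eqref{eq:DJ}. The same calculation with $w=y+z$ gives $LB_p=0$.
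\end{proof}

\begin{lemm}\label{lem:restriction}
Let $\la_3\notin\Z_{\leq0}$. If a polynomial $P$ satisfies $LP=0$ and $P(x,y,0)=0$, then $P=0$.
\end{lemm}
\begin{proof}
Otherwise, let $z^rP_r(x,y)$ be the non-zero term of lowest degree in $z$, so that $r\geq1$. The coefficient of $z^{r-1}$ in $LP$ is $r(\la_3+r-1)P_r\neq0$, a contradiction.
\end{proof}

\section{Newton interpolation and proof of the main theorem}\label{sec:proof}

The last ingredient is the classical formula for the coefficients of a Newton series. We recall its proof.

\begin{lemm}\label{lem:Newton}
Let $\theta_0,\dots,\theta_n\in\C$ be distinct, let $r_0,\dots,r_n\in\C$, and set
\[
R(X)=\sum_{j=0}^nr_j\prod_{q=0}^{j-1}(\theta_q-X)\qquad\text{and}\qquad\pi_{m,p}=\prod_{\substack{0\leq q\leq m\\ q\neq p}}(\theta_q-\theta_p)\ .
\]
Then $\displaystyle\sum_{p=0}^m\frac{R(\theta_p)}{\pi_{m,p}}=r_m$ for $0\leq m\leq n$.
\end{lemm}
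\begin{proof}
The terms of $R$ with $j>m$ vanish at $\theta_0,\dots,\theta_m$. So Lagrange interpolation at these points gives
\[
\sum_{j=0}^mr_j\prod_{q=0}^{j-1}(\theta_q-X)=\sum_{p=0}^m\frac{R(\theta_p)}{\pi_{m,p}}\prod_{\substack{0\leq q\leq m\\ q\neq p}}(\theta_q-X)\ ,
\]
and we compare the coefficients of $(-X)^m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We fix $k$ and $n$, write $U_p$ for the coefficient \eqref{eq:U}, and put
\[
\mu=\la_2+\la_3\ ,\qquad N=\la_1+\la_2+\la_3+n-1\ ,\qquad C=\binom nk(\la_2)_k(\la_3)_{n-k}\ .
\]
By \eqref{eq:cond}, no denominator below vanishes. We have to prove that $A_k=\sum_pU_pB_p$. By Lemmas \ref{lem:kernel} and \ref{lem:restriction}, it is enough to do so at $z=0$.

Take $\theta_q=q(q+\mu-1)$. Then $\theta_q-\theta_p=(q-p)(\mu+p+q-1)$, so these numbers are distinct, and
\[
\prod_{q=0}^{j-1}(\theta_q-\theta_p)=(-p)_j(\mu+p-1)_j\ ,\qquad
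\pi_{m,p}=(-1)^p\,p!\,(m-p)!\,(\mu+p-1)_p(\mu+2p)_{m-p}\ .
\]
The first formula shows that $R_{p,k}=R(\theta_p)$, where $R$ is the polynomial of Lemma \ref{lem:Newton} with
\[
r_j=\frac{(-k)_j\,(k+\la_1+\la_2-1)_j}{j!\,(\la_2)_j\,(N)_j\,(-n)_j}\ .
\]
We expand $A_k$ and $B_p$ at $z=0$ in the polynomials
\[
e_m=\frac{(N)_m}{(n-m)!}\;y^m(-x-y)^{n-m}\ ,\qquad m=0,\dots,n\ .
\]
In both \eqref{eq:A} and \eqref{eq:B}, the factor containing $z$ is evaluated by \eqref{eq:Jaxes} and the other one by Lemma \ref{lem:expansion}. For $A_k$ we find
\begin{align}
A_k(x,y,0)&=\frac{(\la_3)_{n-k}}{(n-k)!}\sum_{m=0}^k\frac{(\la_2+m)_{k-m}(k+\la_1+\la_2-1)_m}{(k-m)!\,m!}\;y^m(-x-y)^{n-m}\notag\\
&=C\sum_{m=0}^nr_m\,e_m\ ,\label{eq:Aexp}
\end{align}
since $\frac{(-k)_m}{(-n)_m}=\frac{k!\,(n-m)!}{n!\,(k-m)!}$ for $m\leq k$, and $r_m=0$ for $m>k$. For $B_p$, with the index $j=m-p$ in Lemma \ref{lem:expansion}, we find
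\[
B_p(x,y,0)=(-1)^p\frac{(\la_3)_p}{p!}\sum_{m=p}^n\frac{(\mu+p+m)_{n-m}\,(N+p)_{m-p}}{(n-m)!\,(m-p)!}\;y^m(-x-y)^{n-m}\ .
\]
We multiply this by
\[
U_p=\frac{C\,(N)_p\,R(\theta_p)}{(\la_3)_p(\mu+p-1)_p(\mu+2p)_{n-p}}\ .
\]
As $(N)_p(N+p)_{m-p}=(N)_m$ and $(\mu+2p)_{n-p}=(\mu+2p)_{m-p}(\mu+p+m)_{n-m}$, the result is
\begin{equation}\label{eq:Bexp}
U_p\,B_p(x,y,0)=C\sum_{m=p}^n\frac{R(\theta_p)}{\pi_{m,p}}\;e_m\ .
\end{equation}
Summing over $p$ and applying Lemma \ref{lem:Newton}, we obtain
\[
\sum_{p=0}^nU_p\,B_p(x,y,0)=C\sum_{m=0}^n\Bigl(\sum_{p=0}^m\frac{R(\theta_p)}{\pi_{m,p}}\Bigr)e_m=C\sum_{m=0}^nr_m\,e_m=A_k(x,y,0)\ ,
\]
and the theorem is proved.\qed

\begin{rema}
The identity $A_k=\sum_pU_pB_p$ is the convolution identity quoted in \cite{LP23a}, so it has been proved along the way. In our variables, the restriction used in \cite{IX17} is $y+z=0$. It turns each $B_p$ into a monomial, and the whole ${}_4F_3$ must then be extracted from $A_k$. At $z=0$ the work is shared between the two sides: $A_k$ involves only $e_0,\dots,e_k$, and $B_p$ only $e_p,\dots,e_n$. The index of $e_m$ is then the summation index in \eqref{eq:R}, which is why no transformation formula is required.
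\end{rema}

\begin{rema}
The ingredients, taken separately, are known. Up to sign, $L$ is the lowering operator of $\mathfrak{sl}_2$ in the model of Verma modules used in \cite{LP23a,LP23b}, and \eqref{eq:DJ} is the equation which characterises the RC brackets in the F-method \cite{KP16}. Passing through an intermediate basis by two triangular expansions is the principle of Rosengren's approach to $6j$-symbols \cite{Rosengren07}. Such a basis is a split basis in Terwilliger's terminology, and one is also used for the Racah polynomials in \cite{Meta26}. Finally, inverting the expansion of $B_p(x,y,0)$ amounts to a terminating case of a formula of Burchnall and Chaundy \cite{BC40}, and the sum of Racah polynomials supplied by Lemma \ref{lem:Newton} appears in \cite[(5.3)]{Mishev15}. What is added here is the observation that, at $z=0$, these elementary facts combine to give \eqref{eq:main} directly.
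\end{rema}

\section{Application to the Eholzer product}\label{sec:Eholzer}

The Eholzer product is $f\star g=\sum_{n\geq0}[f,g]_n\hbar^n$. Proofs of its associativity can be found in \cite{CMZ97,CM04,TY07}. In \cite{LP23a}, it is deduced from Theorem \ref{thm:main} and a generating function for the Racah polynomials. With the lemmas of Section \ref{sec:symbols}, the binomial series is enough. This time we restrict to $y=0$, that is, we keep the terms in which $f_2$ is not differentiated. These terms are also used in \cite{MZ26} to compare trilinear brackets.

\begin{prop}
For all $\la_1,\la_2,\la_3\in\C$ and $n\geq0$,
\[
\sum_{k=0}^n\,[[f_1,f_2]_k,f_3]_{n-k}=\sum_{p=0}^n\,[f_1,[f_2,f_3]_p]_{n-p}\ .
\]
In other words, the product $\star$ is associative.
\end{prop}
\begin{proof}
Both sides are polynomial in $\la_2$, so we may assume that $\la_2\notin\Z_{\leq0}$. By Lemma \ref{lem:kernel}, and Lemma \ref{lem:restriction} with the roles of $y$ and $z$ exchanged, it suffices to show that $\sum_kA_k=\sum_pB_p$ at $y=0$. Put $V=1+uz$ and $W=1-ux$. From \eqref{eq:J} and \eqref{eq:Jaxes} we get
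\begin{align*}
\sum_{k=0}^nA_k(x,0,z)&=[u^n]\;V^{\la_1+\la_2+n-1}\,W^{\la_3+n-1}\sum_{k\geq0}\frac{(\la_2)_k}{k!}\Bigl(\frac{-uxV}{W}\Bigr)^k\ ,\\
\sum_{p=0}^nB_p(x,0,z)&=[u^n]\;V^{\la_1+n-1}\,W^{\la_2+\la_3+n-1}\sum_{p\geq0}\frac{(\la_2)_p}{p!}\Bigl(\frac{uzW}{V}\Bigr)^p\ ,
\end{align*}
where the terms of index larger than $n$ do not contribute. We sum the two binomial series and use $W+uxV=V-uzW=1+u^2xz$. Both lines are then equal to
\[
[u^n]\;V^{\la_1+\la_2+n-1}\,W^{\la_2+\la_3+n-1}\,(1+u^2xz)^{-\la_2}\ .\qedhere
\]
\end{proof}

\end{document}
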